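\documentclass[12pt]{amsart}

\usepackage{times,amssymb}

\title[Covering entropy of microstates]{The covering entropy of Voiculescu's
microstates need not converge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\Kup}{\overline{\mathbb{K}}}
\newcommand{\Klo}{\underline{\mathbb{K}}}
\newcommand{\orb}{{\mathrm{orb}}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\id}{{\mathrm{id}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
We study the number of balls of a fixed radius which are needed to cover the
$N\times N$ microstates of a tuple of non--commutative random variables. The
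main result is that its logarithm, divided by $N^2$, need not converge: for a
tuple with finite free entropy the upper limit can exceed the lower limit by an
arbitrarily large factor. Our tool is a family of unitaries whose irreducible
matrix approximations exist only in a lacunary set of dimensions. As an
application we obtain nonconvergence for the covering numbers modulo unitary
conjugation, which underlie the $1$--bounded entropy. The corresponding
question for the free entropy itself remains open.
\end{abstract}

\maketitle

\section{Introduction}
The microstates of a tuple $x$ of non--commutative random variables are the
tuples of $N\times N$ matrices whose moments are close to those of $x$.
Voiculescu \cite{V2} measured these sets by their volume and obtained the free
entropy $\chi$. One can also measure them by the number of balls of radius
$\epsilon$ needed to cover them. As $\epsilon\to0$, this covering entropy gives
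the free entropy dimension \cite{Jung1}, and its version modulo unitary
conjugation gives the $1$--bounded entropy \cite{Jung2,Hayes,HJKE}.

In each of these definitions a logarithm is divided by $N^2$ and an upper limit
in $N$ is taken. Whether a lower limit would give the same value is a basic open
question of the theory, known as the regularity problem \cite{Vsurvey}. For
$\chi$ it amounts to a large deviation principle for several GUE matrices
\cite{BCG}. Positive answers are known under additional assumptions, such as
convexity of a potential; see \cite{Jekel} for a recent account. The hope of
settling the problem by identifying $\chi$ with the non--microstate entropy
ended with the example in \cite{OpenAI}.

Part of the difficulty is that moments do not determine all properties of a
matrix. \'Sniady \cite{Sniady} showed that one hidden property, the distribution
of eigenvalues, can be required to approximate the Brown measure without any
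change of $\chi$. In this article we study another hidden property,
reducibility, and we find that it does change the count. We prove that the
regularity problem has a negative answer for the covering entropy at a fixed
scale (Theorem \ref{theo:main}). As an application we prove the same modulo
unitary conjugation (Theorem \ref{theo:orbital}). We know of no earlier example
in which one of these entropies depends on the sequence of matrix sizes.

The proof has two parts. First we find a family of unitaries $a_i$ which has
irreducible microstates in some dimensions, while in other dimensions
\emph{every} microstate has a small almost invariant subspace. Then we consider
the tuple $(va_iw)$, where $v,w$ are free Haar unitaries. A description of $v$
and $w$ with $\beta N^2$ bits explains a fraction of order $\beta^2$ of the
variance of this tuple if the $a_i$ form a good expander. It explains a much
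larger fraction if all the bits are spent on a small invariant subspace.

Our result falls short of the regularity problem for $\chi$, for the free
entropy dimension and for the $1$--bounded entropy, because we do not control
the limit $\epsilon\to0$. Its scope and its relation to earlier work are
discussed in Section \ref{sec:comparison}.

\section{Preliminaries}
\subsection{Microstates and covering entropy}
We denote by $M_N$ the algebra of complex $N\times N$ matrices and by $\tr$ its
normalized trace. For a tuple $X\in M_N^d$ we put
$\|X\|_2^2=\sum_i\tr X_i^*X_i$. All distances refer to this norm unless stated
otherwise.

Let $x=(x_1,\dots,x_d)$ be a tuple in a tracial von Neumann algebra. The set
$\Gamma_R(x;k,N,\gamma)$ consists of all $X\in M_N^d$ with $\|X_i\|\leq R$ whose
$*$--moments of order at most $k$ differ from those of $x$ by less than
$\gamma$. The free entropy is
$$\chi(x)=\sup_R\inf_{k,\gamma}\limsup_{N\to\infty}
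\left[\frac{1}{N^2}\log\vol\Gamma_R(x;k,N,\gamma)+d\log N\right].$$

For $\Omega\subseteq M_N^d$ let $K_\epsilon(\Omega)$ be the least number of
closed balls of radius $\epsilon$, with centers anywhere in $M_N^d$, which cover
$\Omega$. Let $K^\orb_\epsilon(\Omega)$ be the least number of orbits of
simultaneous unitary conjugation whose closed $\epsilon$--neighborhoods cover
$\Omega$. The upper and lower covering entropies are
\begin{align*}
\Kup_{R,\epsilon}(x)&=\inf_{k,\gamma}\limsup_{N\to\infty}
\frac{1}{N^2}\log K_\epsilon\big(\Gamma_R(x;k,N,\gamma)\big),\\
\Klo_{R,\epsilon}(x)&=\inf_{k,\gamma}\liminf_{N\to\infty}
\frac{1}{N^2}\log K_\epsilon\big(\Gamma_R(x;k,N,\gamma)\big).
\end{align*}
We define $\Kup^\orb_{R,\epsilon}$ and $\Klo^\orb_{R,\epsilon}$ in the same way.

We will use the following case of the vanishing of the $1$--bounded entropy of
tensor products. It goes back to Ge \cite{Ge}; for this form see
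\cite{HadwinShen,Hayes}.

\begin{theorem}
\label{theo:product}
If a tuple $a$ generates the group von Neumann algebra of a product of two
infinite groups, then $\Kup^\orb_{R,\delta}(a)\leq0$ for all $R,\delta>0$.
\end{theorem}

\subsection{Random matrices}
Independent Haar unitary matrices and standard complex Gaussian matrices (with
entries of variance $1/N$) are asymptotically $*$--free, in probability, from
each other and from bounded deterministic tuples \cite{Vfree}. Furthermore,
there is a universal constant $c_0>0$ such that
\begin{equation}
\label{eq:concentration}
P\big(f(V)\geq\E f(V)+t\big)\leq e^{-c_0N^2t^2}
\end{equation}
for a Haar unitary $V\in M_N$, every $t>0$ and every real function $f$ which is
$1$--Lipschitz for $\|\cdot\|_2$; see \cite{Meckes}.

\subsection{Internal subalgebras of matrix ultraproducts}
Let $\M=\prod M_{N_n}$ be a tracial ultraproduct along an ultrafilter on a
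countable set. Limits in $n$ and the symbol $o(\cdot)$ refer to this
ultrafilter. Commutants of subsets of $\M$ are taken in $\M$. Adding or deleting
$o(N_n)$ dimensions does not change $\M$; we call this a negligible change. A
subalgebra of $\M$ is \emph{internal} if it equals $\prod D_n$ for some unital
$*$--subalgebras $D_n\subseteq M_{N_n}$.

The following theorem is due to Alekseev, Liu and Thom \cite[Theorem B]{ALT}.

\begin{theorem}
\label{theo:internal}
Let $F\subset\M$ be a finite set of unitaries with spectral gap, that is, assume
that for some constant $C$
\begin{equation}
\label{eq:gap}
\|y-E_{F'}(y)\|_2\leq C\sum_{u\in F}\|uy-yu\|_2\qquad\text{for all }y\in\M,
\end{equation}
where $E_{F'}$ is the conditional expectation onto $F'$. Then $F'$ is internal.
\end{theorem}

If $F$ is the image of a fixed finite generating set of a group with property
(T), then \eqref{eq:gap} holds with a constant independent of the representation
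\cite{BHV}.

\begin{lemma}
\label{lem:internal}
Let $\D=\prod D_n$ be an internal subalgebra of $\M$.
\begin{itemize}
\item[(a)] We have $\D'=\prod D_n'$, and hence $\D''=\D$.
\item[(b)] If $\D$ is a factor, then after a negligible change
$M_{N_n}=M_{a_n}\otimes M_{b_n}$ and $\D=\prod M_{a_n}\otimes1$.
\item[(c)] If $M_{N_n}=M_{a_n}\otimes M_{b_n}$ and
$\D\subseteq\prod M_{a_n}\otimes1$, then after a negligible change of $a_n$ the
algebra $\D$ is internal in $\prod M_{a_n}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), let $(y_n)$ represent an element of $\D'$. Then
$\|uy_nu^*-y_n\|_2\to0$ uniformly over unitaries $u\in D_n$, and we average over
these unitaries. For (b), the ultraproduct of the centers of $D_n$ is trivial.
Hence $D_n$ has a minimal central projection with trace tending to $1$, and we
delete its complement.

For (c), we omit the index $n$ and put $E=\id\otimes\tr$. The inclusion gives
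$\|u-E(u)\|_2\to0$ uniformly over unitaries $u\in D$. Let $M_a\otimes M_b$ act
on $\C^a\otimes L^2(M_b,\tr)$. Let $J$ be the isometry $\xi\mapsto\xi\otimes1$
and let $P=JJ^*$. Then $J^*yJ=E(y)$ and, in the unnormalized Hilbert--Schmidt
norm,
$$\|uPu^*-P\|_\HS^2=2a\|u-E(u)\|_2^2=o(a).$$
The average $\bar P$ of $uPu^*$ over the unitary group of $D$ commutes with $D$.
So does $Q=1_{[1/2,1]}(\bar P)$. Since $Q$ is a projection nearest to $\bar P$,
we have $\|Q-P\|^2_\HS=o(a)$. Thus the polar part of $QJ$ is
$o(\sqrt a)$--close to $J$, and it identifies $\C^a$ with the range of $Q$ up to
$o(a)$ dimensions. Under this identification $yQ$ is close to $E(y)$, uniformly
over contractions $y\in D$. The algebras $DQ$ are therefore as required.
\end{proof}

For a linear map $S$ on a matrix algebra we put
$\|S\|_{\infty\to2}=\sup_{\|y\|\leq1}\|S(y)\|_2$.

\begin{lemma}
\label{lem:tensor}
If $S:M_a\to M_a$ is linear, then
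$\|S\otimes\id_{M_b}\|_{\infty\to2}\leq\sqrt2\,\|S\|_{\infty\to2}$ for all $b$.
\end{lemma}
\begin{proof}
By the little Grothendieck inequality \cite[Appendix]{Haagerup} there are states
$\phi,\psi$ such that
$\|S(y)\|_2^2\leq\|S\|_{\infty\to2}^2\big(\phi(y^*y)+\psi(yy^*)\big)$. Expand a
contraction in $M_a\otimes M_b$ as $\sum y_i\otimes b_i$, with $b_i$ orthonormal
for $\tr$. Then $\sum y_i^*y_i\leq1$ and $\sum y_iy_i^*\leq1$, and we sum over
$i$.
\end{proof}

\subsection{Approximate groups of involutions}
The next lemma is a self--correction argument of the kind introduced in
\cite{BLR}.

\begin{lemma}
\label{lem:group}
Let $S$ be a nonempty finite set of selfadjoint unitary matrices with mutual
distances at least $1$, and let $0<\alpha<\frac1{20}$. Assume that for each
$s\in S$ all but at most $\alpha|S|$ of the products $ss'$, $s'\in S$, are
within $\frac1{100}$ of $S$. Then $(1-2\alpha)2^m\leq|S|\leq2^m$ for some
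integer $m\geq0$.
\end{lemma}
\begin{proof}
Multiplication by $s\in S$, followed by rounding to $S$, is a partial injection
of $S$. Hence if $w$ is a product of $l\leq12$ elements of $S$, then for all but
$l\alpha|S|$ elements $s\in S$ there is $s'\in S$ with
\begin{equation}
\label{eq:word}
\|w-s's\|_2=\|ws-s'\|_2\leq l/100.
\end{equation}
In particular, either $\|w-1\|_2\leq0.12$ or $\|w-1\|_2\geq0.88$.

It follows that being at distance at most $0.12$ is an equivalence relation on
words of length at most $6$. Also, the class of $ww'$ depends only on the
classes of $w$ and $w'$, as long as the total length is at most $6$. By
\eqref{eq:word} each class contains a word of length $2$. Thus the classes form
a finite group $G$, into which $S$ injects. Again by \eqref{eq:word}, each class
contains at least $(1-2\alpha)|S|$ of the $|S|^2$ products $s's$. Hence
$(1-2\alpha)|G|\leq|S|\leq|G|$.

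Fix $s\in S$. For more than half of the elements $s'\in G$, both $s'$ and $ss'$
belong to $S$, and such $s'$ commute with $s$. So $s$ is central. Therefore $G$
is generated by commuting involutions and its order is a power of $2$.
\end{proof}

\section{Dimensions of irreducible microstates}
\subsection{Admissible pairs}
Let $H=SL_3(\F_2[\xi])$. This group has property (T), being a lattice in
$SL_3(\F_2((\xi^{-1})))$, see \cite{BHV}. Fix an integer $r\geq7$ and denote by
$H_1,\dots,H_r$ the factors of $H^r$.

Let $e_{ij}\in GL_r(\F_2)$ be the map which adds the $i$--th coordinate to the
$j$--th one, and let $\sigma_{ij}$ be the transposition of these coordinates.
The involutions $e_{ij}$ generate $GL_r(\F_2)$. We will use that $e_{12}$
commutes with $e_{13}$ and with $e_{34}$, and that
\begin{equation}
\label{eq:relations}
e_{23}e_{12}e_{23}=e_{13}e_{12},\qquad e_{12}e_{23}e_{12}=e_{13}e_{23},\qquad
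e_{21}=e_{12}\sigma_{12}e_{12}.
\end{equation}

An \emph{admissible pair} consists of unitary representations of $H^r$ and of
$GL_r(\F_2)$ in the same algebra such that
\begin{itemize}
\item conjugation by a permutation matrix permutes the factors of $H^r$ in the
natural way;
\item $e_{ij}$ commutes with $H_k$ whenever $k\notin\{i,j\}$.
\end{itemize}
We denote group elements and their images by the same symbols.

\subsection{The matrix models}
\label{sec:models}
Reduction modulo an irreducible polynomial of degree $j$ maps $H$ onto
$SL_3(\F_q)$, where $q=2^j$. The Steinberg representation of this group is
irreducible of dimension $q^3$. We identify its space in an arbitrary way with
$\ell^2(\F_2^{3j})$. Then $H^r$ acts irreducibly on
$$\ell^2(\F_2^{3j})^{\otimes r}=\ell^2\big((\F_2^{3j})^r\big),$$
a space of dimension $N(j)=2^{3jr}$. The group $GL_r(\F_2)$ acts on it by
permuting the basis. This is an admissible pair.

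Let $u^{(j)}$ be the tuple formed by the images of a finite generating set of
$H^r$ and of all elements of $GL_r(\F_2)$. We fix an infinite set $J$ of indices
along which $u^{(j)}$ converges in $*$--moments, and we call the limit $u$.

A nontrivial element of $H$ has a non--scalar image in $SL_3(\F_q)$ for large
$j$. The centralizer of this image has at most $q^5$ elements, so the normalized
Steinberg character is at most $q^{-1/2}$ in modulus there. Hence the part of
$u$ which comes from $H^r$ generates the group von Neumann algebra of $H^r$.

\subsection{Lacunarity}
For an admissible pair in $\M=\prod M_{N_n}$ we put $\K=(H^r)'$.

\begin{theorem}
\label{theo:lacunary}
If $\dim\K<r-1$, then there are a nonzero projection $p\in\K$ and integers
$m_n\geq0$ such that
$$\lim_n\frac{\tr(p)\,N_n}{2^{rm_n}}=1.$$
\end{theorem}
\begin{proof}
Let $p$ be a minimal projection among the elements of $\K$ which commute with
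$GL_r(\F_2)$. We replace $\M$ by the matrix ultraproduct $p\M p$. Then only
scalars commute with both groups, and we have to show that $N_n/2^{rm_n}\to1$.

\emph{Step 1: a tensor decomposition.}
The alternating group $A_r$ acts on $\K$ by conjugation. Its nontrivial
irreducible representations have dimension at least $r-1$, so this action is
trivial. Since $A_r$ permutes the $e_{ij}$ transitively, we obtain:
\begin{equation}
\label{eq:scalar}
\text{an element of $\K$ which commutes with $e_{12}$ is a scalar.}
\end{equation}
The center of $H_3'$ commutes with $H_3$. It also commutes with the other groups
$H_i$ and with $e_{12}$, because these lie in $H_3'$. So it is trivial by
\eqref{eq:scalar}, and by symmetry each $H_i'$ is a factor.

By Theorem \ref{theo:internal} and Lemma \ref{lem:internal}(a), the algebras
$\M_i=H_i''$ are internal factors with $\M_i'=H_i'$. They commute with each
other. We split them off one after another using Lemma \ref{lem:internal}(b,c).
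After a negligible change,
$$\M=\prod\big(M_{a_{1,n}}\otimes\dots\otimes M_{a_{r,n}}\otimes M_{k_n}\big),$$
where the $i$--th leg gives $\M_i$ and the last leg gives $\K$. For
$I\subseteq\{1,\dots,r\}$ let $\M_I$ be the subalgebra given by the legs in $I$,
and let $E_I$ be the conditional expectation onto it.

The algebra $\K$ is finite--dimensional and $e_{12}$ commutes with
$\M_3,\dots,\M_r$. Hence $e_{12}=\sum_l w_lb_l$, a finite sum with orthonormal
$w_l\in\M_{12}$ and with $b_l\in\K$. Conjugating by
$\sigma_{13}\sigma_{24}\in A_r$ we get $e_{34}=\sum_l w_l'b_l$ with orthonormal
$w_l'\in\M_{34}$. Therefore
$$0=[e_{12},e_{34}]=\sum_{l,l'}w_lw'_{l'}\,[b_l,b_{l'}],$$
so the $b_l$ commute with each other. Then they commute with $e_{12}$, and they
are scalars by \eqref{eq:scalar}. Thus $e_{12}$ commutes with all of $\K$, and
\eqref{eq:scalar} gives $\K=\C$. From now on $e_{ij},\sigma_{ij}\in\M_{ij}$.

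\emph{Step 2: a distinguished basis in each leg.}
For $y\in\M_1$ put $\Phi(y)=E_1(e_{1j}\,y\,e_{1j})$. This does not depend on
$j\neq1$, because $\sigma_{jk}$ commutes with $\M_1$ for $j,k\neq1$. The maps
$E_1$ and $E_{13}$ agree on $\M_{12}$, and $e_{23}$ commutes with $\M_1$. So
\eqref{eq:relations} gives
\begin{align*}
\Phi(\Phi(y))&=E_1\big(e_{13}\,E_{13}(e_{12}ye_{12})\,e_{13}\big)
=E_1(e_{13}e_{12}\,y\,e_{12}e_{13})\\
&=E_1(e_{23}e_{12}\,y\,e_{12}e_{23})=\Phi(y).
\end{align*}
Since $\Phi$ is selfadjoint on $L^2(\M_1)$, it is the orthogonal projection onto
its fixed points. A fixed point satisfies
$\|E_1(e_{1j}ye_{1j})\|_2=\|e_{1j}ye_{1j}\|_2$, and hence $e_{1j}ye_{1j}=y$.
Thus $\Phi$ is the conditional expectation onto
$$\D_1=\{y\in\M_1:\ ye_{1j}=e_{1j}y\}.$$

The algebra $\D_1$ is the commutant of the set formed by $e_{12}$ and by
generators of $H_2\times\dots\times H_r$. This set has spectral gap, by property
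(T) and the estimate
$$\|y-\Phi(E_1y)\|_2\leq3\|y-E_1y\|_2+\|[y,e_{12}]\|_2\qquad(y\in\M).$$
By Theorem \ref{theo:internal} and Lemma \ref{lem:internal}(c) we may assume
that $\D_1=\prod D_n$ with $D_n\subseteq M_{a_{1,n}}$.

Let $\Phi_n$ be the map on $M_{a_{1,n}}$ defined like $\Phi$ from unitary
representatives of $e_{12}$. Then $\|\Phi_n-E_{D_n}\|_{\infty\to2}\to0$. The
maps $\Phi_n\otimes\id$ induce the map $y\mapsto E_{13}(e_{12}ye_{12})$ on
$\M_{13}$, which fixes $e_{13}$. Lemma \ref{lem:tensor} now gives
$e_{13}\in\prod D_n\otimes M_{a_{3,n}}$. As $e_{13}$ also commutes with $\D_1$,
averaging over the unitary group of $D_n$ yields
\begin{equation}
\label{eq:controlled}
e_{13}\in\prod C_{1,n}\otimes M_{a_{3,n}},
\end{equation}
where $C_{1,n}$ is the center of $D_n$. Let $C_{1,n}'$ be its commutant in the
first leg. By \eqref{eq:controlled} every element of $\prod C_{1,n}'$ commutes
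with $e_{13}$, hence $\D_1=\prod C_{1,n}'$. We define $\D_i$ and $C_{i,n}$ for
the other legs in the same way.

We claim that $\D_1$ is abelian. For $y\in\D_1$, \eqref{eq:relations} gives
$$e_{21}\,y\,e_{21}=e_{12}\,(\sigma_{12}\,y\,\sigma_{12})\,e_{12}.$$
The left--hand side commutes with $\D_2$. The right--hand side commutes with
$\D_1$, because $\sigma_{12}y\sigma_{12}\in\M_2$. By averaging, this element of
$\M_{12}$ belongs to the abelian algebra $\prod C_{1,n}\otimes C_{2,n}$, which
proves the claim.

Consequently $\prod C_{1,n}'=\prod C_{1,n}$. Choose an orthonormal basis of the
first leg in which $C_{1,n}$ is diagonal. Then $\D_1$ is the ultraproduct of the
full diagonal algebras. We choose such bases in all legs.

\emph{Step 3: the bases are approximate groups.}
We omit the index $n$. By \eqref{eq:controlled} and its analogue for the second
leg, $e_{13}$ and $e_{23}$ have representatives
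$$\sum_{i=1}^{a_1}p_i\otimes s_i\qquad\text{and}\qquad
\sum_{j=1}^{a_2}p_j'\otimes s_j'.$$
Here $p_i$ and $p'_j$ are the rank one diagonal projections in the first and in
the second leg, and $s_i,s_j'$ are selfadjoint unitaries on the third leg.

With these representatives, $\Phi$ is induced by the map which multiplies the
$(i,i')$ entry of a matrix by $\tr(s_is_{i'})$. This map differs from the
projection onto the diagonal by $o(1)$ in $\|\cdot\|_{\infty\to2}$. Take a
maximal family of disjoint pairs $i\neq i'$ with $\tr(s_is_{i'})>\frac12$.
Testing on the partial permutation matrix which exchanges the members of each
pair, we see that there are only $o(a_1)$ pairs. After removing these indices,
the $s_i$ have mutual distances at least $1$. The same holds for the $s_j'$.

Next, let $U$ be a unitary matrix indexed by a finite set $I$, let $q_i$ be the
rank one diagonal projections, and let $A=\sum q_i\otimes A_i$ and
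$B=\sum q_i\otimes B_i$. Then
\begin{equation}
\label{eq:coupling}
\|(U\otimes1)A-B(U\otimes1)\|_2^2
=\frac1{|I|}\sum_{i,i'\in I}|U_{i'i}|^2\,\|A_i-B_{i'}\|_2^2,
\end{equation}
and the weights $|U_{i'i}|^2/|I|$ couple two uniform distributions. Let $\mu$
and $\mu'$ be the empirical distributions of $(s_i)$ and $(s_j')$, and let
$\mathcal W$ be the quadratic transportation distance. We apply
\eqref{eq:coupling} with $I$ indexing the basis of the first two legs, and with
$U$ representing $\sigma_{12}$ or $e_{12}$. The relations
$\sigma_{12}e_{13}\sigma_{12}=e_{23}$ and $e_{12}e_{23}e_{12}=e_{13}e_{23}$ give
$$\mathcal W(\mu,\mu')\to0,\qquad\mathcal W(\mu*\mu',\mu')\to0.$$
Hence $\mathcal W(\mu*\mu,\mu)\to0$ as well.

By the first of these limits, all but $o(a_1)$ of the separated $s_i$ are within
$\frac14$ of some $s_j'$, and different $s_i$ need different $s'_j$. So
$a_1\leq(1+o(1))a_2$. By symmetry $a_i/a_1\to1$ for every leg $i$.

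By the last limit, all but $o(a_1^2)$ products $s_is_{i'}$ are within
$\frac1{100}$ of one of the separated elements. By Markov's inequality we may
discard $o(a_1)$ further indices so that each remaining $s_i$ has only $o(a_1)$
exceptional partners. Since rounding is injective for fixed $i$, the discarded
elements create only $o(a_1)$ new exceptions for each $i$. Lemma
\ref{lem:group} applies with $\alpha=o(1)$ and gives $a_1/2^{m}\to1$. Therefore
$N/2^{rm}\to1$.
\end{proof}

\subsection{Small invariant projections}
\begin{proposition}
\label{prop:small}
Let $0<\theta\leq\frac12$ and $r-1>\theta^{-2}$. There exists
$\eta\in(0,\theta]$ with the following property. If every $N_n$ has the form
$2^{rm-1}$, then for every admissible pair in $\prod M_{N_n}$ the algebra $\K$
contains a projection with trace in $[\eta,\theta]$.
\end{proposition}
\begin{proof}
Suppose not. Then for each integer $l\geq2/\theta$ there is an admissible pair
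in such an ultraproduct whose commutant $\K_l$ has no projection with trace in
$[1/l,\theta]$. Let $z_l$ be the sum of the central supports of the minimal
projections of $\K_l$ with trace greater than $\theta$. All minimal projections
under $1-z_l$ have trace less than $1/l$. If $\tr(1-z_l)\geq1/l$, we could
assemble under $1-z_l$ a projection with trace in $[1/l,2/l]$. Hence
$\tr(1-z_l)<1/l$.

Take a further ultraproduct over $l$. This is again a matrix ultraproduct with
dimensions of the same form, and it carries an admissible pair. Since the
constant in \eqref{eq:gap} is uniform, its commutant is
$\K=\prod\K_l=\prod z_l\K_l$. Every nonzero projection in $\K$ therefore has
trace at least $\theta$, and $\dim\K\leq\theta^{-2}<r-1$. The projection given
by Theorem \ref{theo:lacunary} has trace of the form $2^{1+rm}$ with
$m\in\mathbb Z$. As $2^{1-r}<\theta$, no such number lies in $[\theta,1]$. This
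is a contradiction.
\end{proof}

\section{The main result: nonconvergence of the covering entropy}
\begin{theorem}
\label{theo:main}
For every $L>0$ there exist a tuple $x$ of operators of norm less than $2$ and a
number $\epsilon>0$ such that $\chi(x)>-\infty$, the tuple $x$ has microstates
in all large dimensions, and
$$0\leq L\,\Klo_{2,\epsilon}(x)<\Kup_{2,\epsilon}(x).$$
\end{theorem}

\subsection{The tuple}
\label{sec:tuple}
Choose $\theta\in(0,\frac12]$ with $c_0/(50\sqrt\theta)>7L+1$, where $c_0$ comes
from \eqref{eq:concentration}. Choose $r\geq7$ with $r-1>\theta^{-2}$, and let
$\eta$ be given by Proposition \ref{prop:small}. We put
$$\beta=\frac\eta2,\qquad\rho=\frac{\beta^2}{400\,\theta},\qquad
\kappa=\frac{c_0\beta}{50\sqrt\theta},$$
$$\epsilon_1=\sqrt{1-4\rho},\qquad\epsilon=\sqrt{1-3\rho},\qquad
\epsilon_2=\sqrt{1-2\rho}.$$
Thus $\epsilon_1<\epsilon<\epsilon_2$ and $\kappa>(7L+1)\beta$.

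By property (T) there is a list $a=(a_1,\dots,a_D)$ of generators of $H^r$,
possibly with repetitions, whose average has norm at most $\rho$ in every
unitary representation without invariant vectors. One can take all the words of
a large fixed length in a symmetric generating set containing the identity. We
add the $a_i$ to the tuples $u^{(j)}$ and $u$ of Section \ref{sec:models}. Since
$H^r$ is irreducible in the $j$--th model, the images $a^{(j)}_i$ satisfy
\begin{equation}
\label{eq:expander}
\Big\|\frac1D\sum_i(a_i^{(j)})^*\,y\,a^{(j)}_i-\tr(y)1\Big\|_2\leq\rho\|y\|_2
\qquad(y\in M_{N(j)}).
\end{equation}

For a $D$--tuple $A$ of unitaries and for unitaries $V,W$ we write
$$O(A,V,W)=D^{-1/2}(VA_1W,\dots,VA_DW).$$
This tuple has $\|\cdot\|_2$--norm $1$. Let $v,w$ be Haar unitaries such that
$u$, $v$, $w$ are $*$--free, and define
$$x^0=\big(O(a,v,w),\ tu,\ tv,\ tw\big).$$
Here $t\in(0,1)$ is so small that
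$t\|(u,v,w)\|_2<\epsilon_1-\sqrt{1-5\rho}$. The last entries have almost no
effect on distances. They are included so that microstates of $x^0$ provide
microstates of $u$, $v$ and $w$.

\subsection{Dimensions with small covering numbers}
\begin{proposition}
\label{prop:upper}
For every $R>1$ there exist $k$ and $\gamma$ such that for all large $N$ of the
form $2^{rm-1}$
$$K_{\epsilon_1}\big(\Gamma_R(x^0;k,N,\gamma)\big)\leq e^{7\beta N^2}.$$
\end{proposition}
\begin{proof}
Fix a small $\delta>0$. For large $k$ and small $\gamma$, the last entries of a
microstate $X$, divided by $t$, are close to unitaries. Let $A,V,W$ be the
unitaries which correspond to $a,v,w$. Taking $k$ larger and $\gamma$ smaller,
we can arrange the following for every microstate $X$ of size $N=2^{rm-1}$:
\begin{itemize}
\item[(i)] $X$ is within $\delta+t\|(u,v,w)\|_2$ of $(O(A,V,W),0)$;
\item[(ii)] $A$ is a microstate of $a$ of any prescribed accuracy;
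\item[(iii)] there is a projection $p$ with $\beta\leq\tr p\leq2\theta$ and
$\tr(pA_ipA_i^*)\geq\frac12\tr p$ for all $i$.
\end{itemize}
Indeed, (i) and (ii) follow from the moment conditions. A sequence of
increasingly accurate microstates violating (iii) would define an admissible
pair in a matrix ultraproduct. Lifting the projection of Proposition
\ref{prop:small} would then give a contradiction.

By (ii) and Theorem \ref{theo:product}, for large $N$ we can select a list of at
most $e^{\delta N^2}$ of these tuples $A$ such that every other one is within
$\delta$ of a unitary conjugate of a member of the list. We have
$$O(gAg^*,V,W)=O(A,Vg,g^*W).$$
Hence it is enough to show, for a fixed $A$ satisfying (iii), that all the
tuples $O(A,V,W)$ can be covered by $5^{4\beta N^2}$ balls of radius
$\sqrt{1-5\rho}$. The proposition then follows for small $\delta$, because
$4\log5<7$.

Let $b=\lfloor\beta N\rfloor$. Choose independently two uniformly random
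subprojections $q,q'\leq p$ of rank $b$, and put
$$\Delta=\frac1D\sum_i\|qA_iq'\|_2^2=\frac1D\sum_i\tr(qA_iq'A_i^*).$$
By (iii), for large $N$,
$$\E\Delta\geq\Big(\frac{b}{N\tr p}\Big)^2\,\frac{\tr p}2
\geq\frac{\beta^2}{5\theta}=80\rho.$$
We fix $q,q'$ with $\Delta\geq80\rho$.

Equip $M_Nq$ and $q'M_N$ with the operator norm. Let $\mathcal E$ and
$\mathcal E'$ be $\frac12$--nets in their unit balls, each with at most
$5^{2Nb}$ elements. For $V'\in M_Nq$ and $W'\in q'M_N$ put
$$Z(V',W')=D^{-1/2}(V'A_1W',\dots,V'A_DW').$$
If $V'$ and $W'$ are contractions, then $\|Z(V',W')\|_2^2\leq\Delta$.

Let $O=O(A,V,W)$. The real bilinear form
$(V',W')\mapsto\Re\langle O,Z(V',W')\rangle$ takes the value $\Delta$ at
$(Vq,q'W)$. The maximum of a real linear functional on a $\frac12$--net of the
unit ball is at least half of its norm. Using this twice, we find
$V'\in\mathcal E$ and $W'\in\mathcal E'$ at which the form is at least
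$\Delta/4$. Then
$$\big\|O-\tfrac14Z(V',W')\big\|_2^2\leq1-\frac\Delta8+\frac\Delta{16}
\leq1-5\rho.$$
There are at most $5^{4\beta N^2}$ such centers.
\end{proof}

\subsection{Dimensions with large covering numbers}
\begin{proposition}
\label{prop:lower}
Let $N=N(j)$ with $j$ large, and let $V,W\in M_N$ be independent Haar unitaries.
Then every ball of radius $\epsilon_2$ contains $O(a^{(j)},V,W)$ with
probability at most $e^{-\kappa N^2}$.
\end{proposition}
\begin{proof}
Suppose that some ball has a larger probability. Let $\nu$ be the distribution
of $(V,W)$ conditioned on this event, and write $O=O(a^{(j)},V,W)$. The mean
minimizes the mean square distance, so
$1-\|\E_\nu O\|_2^2\leq\epsilon_2^2$. In other words
$\|\E_\nu O\|_2^2\geq2\rho$.

Let $(V,W)$ and $(\tilde V,\tilde W)$ be independent samples from $\nu$. By
\eqref{eq:expander},
\begin{align}
\|\E_\nu O\|_2^2
&=\E\tr\Big[\Big(\frac1D\sum_i(a^{(j)}_i)^*\,\tilde V^*V\,a^{(j)}_i\Big)
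W\tilde W^*\Big]\notag\\
&\leq\big(\E|\tr\tilde V^*V|^2\big)^{1/2}
\big(\E|\tr\tilde W^*W|^2\big)^{1/2}+\rho.
\label{eq:overlap}
\end{align}
Let $\Sigma$ be the $\nu$--mean of the rank one projection onto $V$ in the
Hilbert space $L^2(M_N,\tr)$. It is positive of trace $1$, and
$\E|\tr\tilde V^*V|^2$ is the sum of the squares of its eigenvalues.

Fix an integer $l$. Let $P$ be the projection onto the span of $l$ eigenvectors
of $\Sigma$ with the largest eigenvalues. The function $f(V)=\|P(V)\|_2$ is
$1$--Lipschitz and bounded by $1$, and its mean under the Haar measure is at
most $\sqrt l/N$. Since $\nu$ has density at most $e^{\kappa N^2}$,
\eqref{eq:concentration} gives
$$\nu\Big(f\geq\frac{\sqrt l}N+\sqrt{\frac{2\kappa}{c_0}}\Big)
\leq e^{-\kappa N^2}.$$
Thus the sum of the $l$ largest eigenvalues, which equals $\E_\nu f^2$, is at
most $2\kappa/c_0+o(1)$ as $N\to\infty$. Each of the other eigenvalues is at
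most $1/l$, and their sum is at most $1$. Hence
$$\E|\tr\tilde V^*V|^2\leq\Big(\frac{2\kappa}{c_0}\Big)^2+\frac1l+o(1)
=\frac{400}{625}\,\rho+\frac1l+o(1).$$
The same bound holds for $W$. For large $l$ and $N$ the right--hand side of
\eqref{eq:overlap} is therefore less than $2\rho$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
Let $d$ be the length of $x^0$, and let $c$ be a $d$--tuple of free circular
elements which is $*$--free from $x^0$. We put $x=x^0+sc$ for a small $s>0$.

Let $k,\gamma$ be given by Proposition \ref{prop:upper} for $R=2$. If $s$ is
small, then
$$\Gamma_2(x;k,N,\gamma/2)\subseteq\Gamma_2(x^0;k,N,\gamma)$$
for all $N$. Looking at the dimensions $2^{rm-1}$ we obtain
$\Klo_{2,\epsilon}(x)\leq7\beta$.

Now let $k,\gamma$ be arbitrary and let $N=N(j)$ with $j\in J$. Form a matrix
tuple $X^0$ from $u^{(j)}$ and from independent Haar unitaries $V,W$ by the
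formula defining $x^0$. Let $X=X^0+sG$, where $G$ consists of independent
standard Gaussian matrices. If $s$ is small, then with probability tending to
$1$ we have $X\in\Gamma_2(x;k,N,\gamma)$ and $\|sG\|_2\leq\epsilon_2-\epsilon$.
So a cover of $\Gamma_2(x;k,N,\gamma)$ by balls of radius $\epsilon$ gives
equally many balls of radius $\epsilon_2$ whose union contains $O(a^{(j)},V,W)$
with probability at least $\frac12$. By Proposition \ref{prop:lower} there are
at least $\frac12e^{\kappa N^2}$ of them. Hence
$$\Kup_{2,\epsilon}(x)\geq\kappa>7L\beta\geq L\,\Klo_{2,\epsilon}(x).$$

Finally, given $k$ and $\gamma$, fix a large $j\in J$. For an arbitrary large
$N$ take a direct sum of copies of $u^{(j)}$, completed to size $N$ by a block
of identity matrices of size less than $N(j)$. The same random construction
gives a microstate of $x$ with probability tending to $1$. In particular
$\Klo_{2,\epsilon}(x)\geq0$. We can also fix $V,W$ so that $X^0+sG$ is a
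microstate with probability at least $\frac12$. The density of $sG$ is at most
$(N/\pi s^2)^{dN^2}$, and therefore $\chi(x)\geq d\log(\pi s^2)>-\infty$. \qed

\section{Application: covering modulo unitary conjugation}
In this section we transfer the result to the orbital covering numbers. We add
to the tuple one heavily weighted Haar unitary, which leaves very few useful
conjugations.

\subsection{Almost commuting unitaries}
The following estimate is standard in the theory of free entropy; compare
\cite{Jung2,Hayes}.

\begin{lemma}
\label{lem:pin}
For every $\delta\in(0,1)$ there is $\alpha>0$ with the following property. Let
$y_N\in M_N$ be unitaries whose eigenvalue distributions tend to the uniform
measure on the circle. Then for large $N$ the set of unitaries $g$ with
$\|[g,y_N]\|_2\leq\alpha^2$ contains a $\delta$--net with at most
$e^{\delta N^2}$ elements.
\end{lemma}
\begin{proof}
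Write $g$ in an eigenbasis of $y_N$, with eigenvalues $\lambda_i$. The part of
$g$ in the positions with $|\lambda_i-\lambda_j|\geq\alpha$ has norm at most
$\alpha$. For small $\alpha$ and large $N$ there are at most $\alpha N^2$ other
positions. If $\alpha\leq\delta/4$, the set is therefore covered by
$(12/\delta)^{2\alpha N^2}$ balls of radius $\delta/2$. This number is at most
$e^{\delta N^2}$ for small $\alpha$.
\end{proof}

\subsection{Nonconvergence of the orbital covering entropy}
\begin{theorem}
\label{theo:orbital}
For every $L>0$ there exist a tuple $x$ with microstates in all large
dimensions, a number $R>\max_i\|x_i\|$ and $\epsilon>0$ such that
$$0\leq L\,\Klo^\orb_{R,\epsilon}(x)<\Kup^\orb_{R,\epsilon}(x).$$
\end{theorem}
\begin{proof}
We keep the notation of Section \ref{sec:tuple}. Let $y\in H_1$ have infinite
order. It is a Haar unitary in the algebra generated by $u$; let $y^{(j)}$ be
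its image in the $j$--th model. Take $\delta>0$ with $\delta\leq\beta$ and
$2\delta\leq\epsilon_2-\epsilon$, and let $\alpha<1$ be given by Lemma
\ref{lem:pin}. We put $\Lambda=2/\alpha^2$, $x=(x^0,\Lambda y)$ and
$R=\Lambda+1$. Microstates exist in all large dimensions as before.

The last entry of a sufficiently accurate microstate of large size can be
conjugated to within $\epsilon-\epsilon_1$ of a fixed matrix, namely $\Lambda$
times the diagonal matrix of $N$--th roots of unity. The other entries then
still form a microstate of $x^0$. Hence Proposition \ref{prop:upper} gives
$\Klo^\orb_{R,\epsilon}(x)\leq7\beta$.

For the upper entropy let $j\in J$ and $N=N(j)$, and consider the random
microstates $(X^0,\Lambda y^{(j)})$. Let $(Z,Z')$ be any tuple, with last entry
$Z'$. Suppose that one of these microstates is brought within $\epsilon$ of
$(Z,Z')$ by conjugation with $g$, and another one by conjugation with $g_0$.
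Comparing the last entries we get
$$\|[g_0^*g,\,y^{(j)}]\|_2\leq2\epsilon/\Lambda\leq\alpha^2.$$
We keep $g_0$ fixed and replace $g_0^*g$ by an element of the net from Lemma
\ref{lem:pin}. This moves the conjugate of $O(a^{(j)},V,W)$ by at most
$2\delta$.

Thus for all our microstates in the $\epsilon$--neighborhood of a single orbit,
the tuples $O(a^{(j)},V,W)$ lie in a union of $e^{\delta N^2}$ balls of radius
$\epsilon+2\delta\leq\epsilon_2$. Proposition \ref{prop:lower} gives
$\Kup^\orb_{R,\epsilon}(x)\geq\kappa-\delta>7L\beta$.
\end{proof}

\subsection{Comparison with earlier results and with the regularity problem}
\label{sec:comparison}
Alekseev and Thom \cite{AT} proved that the first--order theories of the tracial
algebras $M_N$ do not converge, and Ando and Goldbring \cite{AG} constructed
matrix ultraproducts with trivial fundamental group. The idea of recovering a
finite group inside a matrix ultraproduct, and with it information about the
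dimension, appears in these papers. Theorem \ref{theo:lacunary} is a version of
this idea whose only hypothesis, apart from algebraic relations, is that one
commutant is small. That is the hypothesis which covering numbers can detect.
The computation $\Phi^2=\Phi$ is familiar from the theory of multiplicative
unitaries \cite{BS}, and the averaging in Lemma \ref{lem:internal}(c) follows
the method of \cite{GH}. A hidden block structure is also responsible for the
gap between the two free entropies in \cite{OpenAI,Jekel}. Concentrating a
description on a part of the coordinates is known in information theory as time
sharing.

A natural approach to the regularity problem is to compare a dimension $N$ with
its multiples. Direct sums show that the existence of microstates passes from
$N$ to $bN$, and one would like to show that their normalized entropy does too.
For covering numbers this is false. Each $N(j)$ divides $2^{rm-1}$ for all large
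$m$, and in our example the normalized entropy in the larger dimension is
smaller by a factor of at least $L$.

Two limitations should be stressed. First, our balls have arbitrary centers, and
the centers in Proposition \ref{prop:upper} are not microstates. Some authors
require the centers to lie in the set, or use packing numbers. This changes
$\epsilon$ by a bounded factor, which is irrelevant as $\epsilon\to0$ but
matters at a fixed scale, and we make no claim for those variants. Second, the
effect which we use occurs at a scale comparable to the size of the tuple
$O(a,v,w)$. We do not know whether the upper and lower limits can differ for
$\chi$, for the free entropy dimension, or for the $1$--bounded entropy.

\end{document}
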